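# Exact error rates for fixed-lag particle smoothing of additive functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed-lag particle smoother estimates a smoothed additive functional of $n$ observations by tracing $N$ particles back over $\Delta$ generations. For $\Delta$ of order $\log n$, Olsson, Cappé, Douc and Moulines bounded its $\mathsf L^p$ error by a multiple of $n\log n/\sqrt N$. Under the same assumptions, and for general proposal kernels, we determine the order of the error for all $n$, $N$ and $\Delta$. Apart from a truncation term that is geometric in $\Delta$, the bias is $O(n/N)$ and the variance is $O(n(\Delta\wedge N)/N)$. Neither bound can be improved, and the second is attained by every non-degenerate model. The best lag is of order $\log N$ and gives an error of order $n/N+\sqrt{n\log N/N}$.

## 1. Introduction

Let $\{X_k;k\ge0\}$ be a Markov chain on a space $\mathsf X$, with initial law $\nu$ and kernel $Q$. It is observed through variables $Y_k$ that are independent given the chain, $Y_k$ having density $g(X_k,\cdot)$. We want to compute
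$$\gamma_n=\mathbb E\Big[\sum_{k=0}^{n-1}s_k(X_k,X_{k+1})\,\Big|\,Y_{0:n}\Big],$$
where the bounded functions $s_k$ may depend on the observations. Both the E-step of the EM algorithm and the score function have this form [1].

A particle filter with $N$ particles estimates $\gamma_n$ by averaging over its ancestral paths. These paths merge as time passes, which inflates the variance. Following Kitagawa and Sato [10], Olsson, Cappé, Douc and Moulines [12] freeze the estimate of the $k$th term after $\Delta$ further steps. For strongly mixing models with forgetting rate $\rho$ and uniformly bounded weights, their main theorem and ours give the following orders.

| | Theorem 3.3 of [12] | This paper |
|---|---|---|
| Bias | $n\rho^\Delta+n\Delta/N$ | $n\rho^\Delta+n/N$ |
| $\mathsf L^p$ error | $n\rho^\Delta+n\Delta/\sqrt N$ | $n\rho^\Delta+n/N+\sqrt{n(\Delta\wedge N)/N}$ |
| $\mathsf L^p$ error, tuned lag | $n\log n/\sqrt N$ | $n/N+\sqrt{n\log N/N}$ |

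Most later work concerns backward sampling. Dubarry and Le Corff [6], improving on Del Moral, Doucet and Singh [5], obtained the $\mathsf L^p$ bound $n/N+\sqrt{n/N}$ for the forward-filtering backward-smoothing algorithm. For cheaper variants, see Olsson and Westerborn [13] and Dau and Chopin [3].

For estimators that use only the genealogy, the finer results we know of require $N$ to be large compared with $n$. The survey [8] reports an asymptotic variance of order $n/N$ when the lag is held fixed. For the full-path estimator ($\Delta=n$), it reports an asymptotic bias of order $n/N$, and an asymptotic variance of order at least $n^2/N$, the latter due to Poyiadjis, Doucet and Singh [15]. Chan, Del Moral and Jasra [2] give bias bounds on path space for $N\ge cn$. For the bootstrap filter, the full-path and backward estimators have the same bias (see [8]), so a bias of order $n/N$ is expected. That identity rests on the conditional independence of the ancestors given the positions, which fails for general proposals.

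Our bounds hold with no relation between $n$, $N$ and $\Delta$, and we prove matching lower bounds. They show that the tuned fixed-lag smoother is within a factor $\sqrt{\log N}$ of the rate in [6], and attains that rate when $n\ge N\log N$.

The proofs start from the usual telescoping decomposition [4, 12]. We then follow the frequency of an inherited mark, as one does for the Wright–Fisher model. This shows that lineages merge within $O(N)$ generations and that resampling biases the frequency by only $O(1/N)$, however long one waits. Merging times were studied in [7, 11] for weights that are bounded below and depend on one state. We also extend the forgetting theorem of Karjalainen, Lee, Singh and Vihola [9] to general proposals, using their Hellinger-distance argument.

## 2. Particle approximation of additive functionals

### 2.1. The smoothing recursion

Except in Section 3.2, the observations $y_{0:n}$ are fixed, and $\mathbb E$ and $\|\cdot\|_p$ refer to the randomness of the algorithm. We assume $\nu g(\cdot,y_0)>0$. Let $\phi_m$ be the law of $X_{0:m}$ given $y_{0:m}$, and put
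$$L_k(x,dx')=Q(x,dx')\,g(x',y_{k+1}).$$
Kernels act on paths by appending a coordinate, so that $\phi_{k+1}\propto\phi_kL_k$.

The particle filter uses an initial law $\varsigma$, Markov kernels $R_k$ and weight functions $W_k\ge 0$ such that
$$\varsigma(dx)W_0(x)=\nu(dx)g(x,y_0),\qquad R_k(x,dx')W_{k+1}(x,x')=L_k(x,dx').$$
Generation $0$ consists of $N$ independent draws from $\varsigma$, weighted by $W_0$. Let $\phi_k^N$ be the normalized weighted empirical measure of the paths in generation $k$, with equal weights if all weights vanish. Each of the $N$ particles of generation $k+1$ independently selects a parent from $\phi_k^N$, extends it using $R_k$, and receives the weight $W_{k+1}$. We write $\widehat\phi_k^N$ for the empirical measure of the selected parents. The bootstrap filter has $\varsigma=\nu$ and $R_k=Q$.

### 2.2. The fixed-lag estimators

For $1\le\Delta\le n$, put $m(k)=(k+\Delta)\wedge n$ and
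$$\gamma_n^\Delta=\sum_{k=0}^{n-1}\phi_{m(k)}s_k,\qquad \gamma_n^{N,\Delta}=\sum_{k=0}^{n-1}\phi^N_{m(k)}s_k,\qquad \widehat\gamma_n^{N,\Delta}=\sum_{k=0}^{n-1}\widehat\phi^N_{m(k)}s_k .$$
All results apply to both estimators, and $\widetilde\gamma$ denotes either one. We write $a_k=\|s_k\|_\infty$ and $\Delta_*=\Delta\wedge N$.

## 3. Theoretical evaluation of the fixed-lag technique

The assumptions of [12] are the following.

**(A1)** $Q$ has a density $q$ with respect to a probability measure $\mu$, with $0<\sigma_-\le q\le\sigma_+<\infty$. Each $g(\cdot,y_k)$ is bounded and $\mu g(\cdot,y_k)>0$.

**(A2)** Each $W_k$ is bounded.

For $j\le l\le m\le n$, define the backward functions and the forward smoothing kernels by
$$\beta_{j|m}=L_j\cdots L_{m-1}1,\qquad F_{j|m}(x,dx')=\frac{L_j(x,dx')\beta_{j+1|m}(x')}{\beta_{j|m}(x)},\qquad F_{j:l|m}=F_{j|m}\cdots F_{l-1|m}.$$
Our first theorem needs only the following condition.

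**(A1′)** There are $b\ge1$ and $\rho\in(0,1)$ such that, for all $j\le l\le m\le n$, all $x,x'$ and all bounded $f$ on $\mathsf X$,
$$0<\beta_{j|m}(x)\le b\,\beta_{j|m}(x'),\qquad \operatorname{osc}(F_{j:l|m}f)\le b\rho^{l-j}\operatorname{osc}(f).$$

Assumption (A1) implies (A1′) with $b=\sigma_+/\sigma_-$ and $\rho=1-\sigma_-/\sigma_+$ (any $\rho$ if $\sigma_-=\sigma_+$); see [12, Theorem 3.1].

The remaining dependence on the data is through
$$w_0=\frac{\|W_0\|_\infty}{\nu g(\cdot,y_0)},\qquad w_k=\frac{\|W_k\|_\infty}{\inf L_{k-1}1}\quad(k\ge1).$$
These numbers are at least $1$, and under (A1) we have $w_k\le\|W_k\|_\infty/(\sigma_-\mu g(\cdot,y_k))$ for $k\ge 1$. For a non-negative sequence $u$, let $(\mathsf Mu)_k$ be its largest average over an interval of $\{0,\dots,n\}$ containing $k$. Put
$$v=\mathsf M(w^4),\qquad \Lambda=\{\mathsf M(v^3)\}^{1/2}.$$
Then $v_k\le\Lambda_k\le\max_jw_j^6$, and the Hardy–Littlewood maximal inequality gives
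$$\sum_k\Lambda_k^{r}\le C_r\sum_kw_k^{6r}\qquad(r>2).\tag{3.1}$$

### 3.1. Main results

**Theorem 3.1.** *Assume (A1′) and (A2), and let $p\ge2$. There is a constant $C$, depending only on $b$, $\rho$ and $p$, such that for all $N\ge1$ and $1\le\Delta\le n$:*

(i) $\displaystyle \|\widetilde\gamma-\gamma_n^\Delta\|_p\le \frac CN\sum_k\Lambda_ka_k+C\Big(\frac{\Delta\wedge N}{N}\sum_k\Lambda_k^2a_k^2\Big)^{1/2}$;

(ii) $\displaystyle |\mathbb E\widetilde\gamma-\gamma_n^\Delta|\le\frac CN\sum_k\Lambda_ka_k$;

(iii) $\displaystyle |\gamma_n^\Delta-\gamma_n|\le C\rho^\Delta\sum_{k<n-\Delta}a_k$.

Under (A1), part (iii) is the truncation bound of [12]. Applied with a single non-zero $s_k$, part (ii) says that each time marginal of an ancestral line is within $C\Lambda_k/N$ of its target, at every later time.

When the $w_k$ are uniformly bounded, the first term in (i) is due entirely to the bias.

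**Theorem 3.2.** *Assume (A1) and $\max_kw_k\le\bar w$, and let $p\ge2$. There is a constant $C$, depending only on $\sigma_\pm$, $\bar w$ and $p$, such that for all $N\ge1$ and $1\le\Delta\le n$,*
$$\|\widetilde\gamma-\mathbb E\widetilde\gamma\|_p\le C\Big(\frac{\Delta\wedge N}N\sum_ka_k^2\Big)^{1/2}.$$

As in [12], the mixing assumption is uniform, and it excludes the Gaussian autoregressive and stochastic volatility models. Our bounds also involve higher powers of the $w_k$ than those of [12]. We have not optimized these powers.

### 3.2. Extension to randomly varying observations

In this subsection the observations are random, and expectations are taken over them too. Their law need not be stationary or come from the model.

**Proposition 3.3.** *Let $p\ge2$. Assume that (A1′) holds with the same $b,\rho$ for all observation sequences, and that $\mathbb Ew_k^{12p}\le A$ and $\mathbb Ea_k^{2p}\le A$ for all $k$. Then, with $C=C(b,\rho,p,A)$,*
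$$\|\widetilde\gamma-\gamma_n\|_p\le C\Big(n\rho^\Delta+\frac nN+\sqrt{\frac{n(\Delta\wedge N)}N}\Big),\qquad |\mathbb E(\widetilde\gamma-\gamma_n)|\le C\Big(n\rho^\Delta+\frac nN\Big).$$

## 4. Lower bounds and application to maximum likelihood estimation

The variance bound is attained whenever the posterior variance of the functional grows linearly. Some condition of this kind is needed, since the sum of the $s_k$ might telescope.

**Theorem 4.1.** *In the setting of Theorem 3.2, suppose that $a_k\le1$ and that, for some $\kappa>0$,*
$$\operatorname{Var}_{\phi_j}\Big(\sum_{k=i}^{j-1}s_k\Big)\ge\kappa(j-i)-1/\kappa\qquad(0\le i<j\le n).$$
*There are $c,\Delta_0>0$, depending only on $\sigma_\pm,\bar w,\kappa$, such that*
$$\operatorname{Var}\widetilde\gamma\ge c\,n(\Delta\wedge N)/N\qquad\text{whenever }\Delta\wedge N\ge\Delta_0 .$$

The next example shows that all three terms of the error occur, with no restriction on the parameters.

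**Example 4.2.** Let $\mathsf X=\{-1,1\}$, with $\mu=\nu$ uniform. Take $q(x,x')=1+\alpha xx'$, $g(x,y)=1+\delta xy$, $y_k=1$ and $s_k(x,x')=x$, and use the bootstrap filter. For $\alpha,\delta\in\{0,1/2\}$, (A1) holds with $\sigma_-=1/2$ and $\sigma_+=3/2$, and $w_k\le2$.

*(a) Variance: $\alpha=\delta=0$.* The positions are independent signs, independent of the genealogy. The terms of $\widetilde\gamma$ are therefore uncorrelated. The variance of the $k$th term is the probability that two sampled lineages share their ancestor at time $k$, which is at least $1-(1-1/N)^{m(k)-k}$. Hence $\operatorname{Var}\widetilde\gamma\ge cn\Delta_*/N$.

*(b) Bias: $\alpha=0$, $\delta=1/2$.* Here $\gamma_n=n\delta$. New weights are independent of the parents, so the $k$th term has the same mean as $\phi_k^Ns_k$. If $\bar x$ is the average of the $N$ signs drawn at time $k$, then
$$\phi_k^Ns_k=\frac{\bar x+\delta}{1+\delta\bar x}=\delta+(1-\delta^2)\Big(\bar x-\frac{\delta\bar x^2}{1+\delta\bar x}\Big).$$
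Hence $\mathbb E\widetilde\gamma-\gamma_n\le-n/(4N)$.

*(c) Truncation: $\alpha=\delta=1/2$.* Since $L_m1(x)=1+x/4$, we have, for $m>k$,
$$\phi_{m+1}s_k-\phi_ms_k=\frac{\operatorname{Cov}_{\phi_m}(x_k,x_m)}{4+\phi_m(x_m)},\qquad \operatorname{Cov}_{\phi_m}(x_k,x_m)=\operatorname{Var}_{\phi_m}(x_k)\prod_{j=k}^{m-1}\det F_{j|m}.$$
Each matrix $F_{j|m}$ has odds ratio $9$ and entries at least $1/28$. So its determinant is at least $1/98$, and $\operatorname{Var}_{\phi_m}(x_k)\ge c$. All the increments above are thus positive, and $\gamma_n-\gamma_n^\Delta\ge c(n-\Delta)98^{-\Delta}$.

**Corollary 4.3.** *Let $e(n,N,\Delta)$ be the supremum of $\|\widetilde\gamma-\gamma_n\|_2$ over all models and proposals that satisfy (A1) with $\sigma_-=1/2$ and $\sigma_+=3/2$, and have $w_k\le2$ and $a_k\le1$. Up to absolute constants, for all $n,N\ge1$,*
$$\min_\Delta e(n,N,\Delta)\asymp\frac nN+\sqrt{\frac{n\,(n\wedge\log(N+1))}N},\qquad e(n,N,n)\asymp\frac nN+\sqrt{\frac{n(n\wedge N)}N}.$$
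*The first order is attained by $\Delta=n\wedge\lceil\log(N+1)/\log(1/\rho)\rceil$.*

*Proof.* The upper bounds follow from Theorem 3.1. Example 4.2 and Theorem 3.1(ii) give
$$e(n,N,\Delta)\ge c\big\{(n-\Delta)98^{-\Delta}+n/N+\sqrt{n\Delta_*/N}\big\}.$$
This settles the case $\Delta=n$. For the minimum, the last two terms suffice if $\Delta\ge\min\{n/2,\log(N+1)/(4\log98)\}$. Otherwise the first term is at least $n(N+1)^{-1/4}/2$, which also suffices. ∎

In the EM algorithm for an exponential family, the M-step uses the normalized statistics $\gamma_n/n$. With $\Delta$ as in the corollary, their simulation error is $O(1/N+\sqrt{\log (N+1)/(nN)})$. This is negligible against the statistical scale $n^{-1/2}$ as soon as $N/\sqrt n\to\infty$, and Example 4.2(b) shows that this condition is necessary. The bound of [12] would require $N/(n\log^2n)\to\infty$.

## Appendix A: Proofs

### A.1. Proof of Theorem 3.1

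In this subsection, constants depend only on $b$, $\rho$ and $p$. Let $\mathcal F_j$ be generated by the algorithm up to generation $j$. Each particle carries the indices of its ancestors, so a function defined on one generation is inherited by all later ones.

Given $\mathcal F_{j-1}$, generation $j$ is an i.i.d. sample from $\eta_j=\phi^N_{j-1}R_{j-1}$. For $j\le m$, put
$$\pi_{j|m}f=\frac{\phi_j^N(\beta_{j|m}f)}{\phi_j^N\beta_{j|m}},\qquad \bar\pi_{j|m}=\pi_{j-1|m}F_{j-1|m},\qquad H_{j|m}=\frac{W_j\beta_{j|m}}{\phi_{j-1}^N\beta_{j-1|m}}.$$
For $j=0$, take $\eta_0=\varsigma$, let $\bar\pi_{0|m}$ be the first marginal of $\phi_m$, and use the denominator $\nu(g(\cdot,y_0)\beta_{0|m})$ in $H_{0|m}$. Then
$$\bar\pi_{j|m}f=\eta_j(H_{j|m}f),\qquad 0\le H_{j|m}\le bw_j,\qquad b^{-1}\phi_j^N\le\pi_{j|m}\le b\phi_j^N,\qquad\pi_{m|m}=\phi_m^N.$$
Thus $\pi_{j|m}$ is the self-normalized importance sampling estimate of $\bar\pi_{j|m}$.

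By (A1′), the function $r=\beta_{j|n}/\beta_{j|m}=F_{j:m|m}\beta_{m|n}$ satisfies $\sup r/\inf r\le1+b^2\rho^{m-j}$. Consequently,
$$|H_{j|m}-H_{j|n}|\le b^2\rho^{m-j}H_{j|n},\qquad|\pi_{j|m}-\pi_{j|n}|\le b^2\rho^{m-j}\pi_{j|n}.\tag{A.1}$$
Taking $j=k+1$ gives $\phi_ns_k=\phi_m(rs_k)/\phi_mr$, which proves Theorem 3.1(iii).

We will use two elementary properties of $\mathsf M$:
$$(\mathsf Mu)_{k\pm1}\le2(\mathsf Mu)_k,\qquad\sum_j\lambda^{|j-k|}u_j\le\frac{C}{1-\lambda}(\mathsf Mu)_k\quad(0<\lambda<1).$$
We also use Burkholder's inequality in the form $\|\sum D_j\|_p^2\le C\sum\|D_j\|_p^2$, for martingale differences $D_j$.

The main step is the following result.

**Proposition A.1.** *There is $c_0>0$ such that the following holds whenever $k\le m$ and $v_k\le c_0N$.*

(i) *For every $\mathcal F_k$-measurable function $f$ on generation $k$,*
$$\big|\mathbb E[\phi_m^Nf\mid\mathcal F_k]-\pi_{k|m}f\big|\le\frac{Cv_k}N\iint|f(z)-f(z')|\,\pi_{k|m}(dz)\pi_{k|m}(dz').$$

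(ii) *Two particles drawn independently from $\phi_m^N$ have different ancestors at time $k$ with probability at most $Ce^{-(m-k)/(2N)}$.*

We first analyze a single step. Let $Z_1,\dots,Z_N$ be i.i.d. with law $\eta$. Let $0\le H\le h$ with $\eta H=1$, and put $H_i=H(Z_i)$ and $P_i=H_i/\sum_lH_l$. If all $H_l$ vanish, $P$ may be any probability vector that is permuted along with the sample. Write
$$\pi f=\sum_iP_if(Z_i),\qquad\bar\pi f=\eta(Hf),\qquad\operatorname{Lin}f=\frac1N\sum_iH_i\{f(Z_i)-\bar\pi f\}.$$

**Lemma A.2.** *Let $f$ be bounded.*

(i) *If $0\le r\le3$ and $|f_1|,\dots,|f_r|\le1$, then*
$$\Big|\mathbb E\Big[\pi f\prod_l\pi f_l\Big]-\bar\pi f\prod_l\bar\pi f_l\Big|\le Ch^2N^{-1}\eta|f|.$$

(ii) *If $\bar\pi f=0$, then $|\mathbb E\pi f+N^{-1}\eta(H^2f)|\le Ch^3N^{-2}\eta|f|$.*

(iii) *If $N\ge2$, $f$ is $\{0,1\}$-valued and $u=\bar\pi f$, then*
$$\mathbb E[\pi f(1-\pi f)]\le\Big(1-\frac1N\Big)u(1-u)-\frac{2(1-2u)}N\eta[H^2(f-u)]+\frac{Ch^4}{N^2}\eta(f)\eta(1-f).$$

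(iv) *With $\tilde f=f-\bar\pi f$,*
$$\|\operatorname{Lin}f\|_p\le ChN^{-1/2}\|\tilde f\|_{\mathsf L^p(\eta)},\qquad\|\pi\tilde f-\operatorname{Lin}f\|_p\le Ch^3N^{-1}\|\tilde f\|_{\mathsf L^{2p}(\eta)}.$$

*Proof.* Put $\varepsilon=N^{-1}\sum H_i-1$, $\varepsilon_l=\operatorname{Lin}f_l$ and $\chi=\eta H^2-1\le h$. If $h>N$, then (i) and (A.2) below follow from $P_i\le1$. So, in proving them, we assume $h\le N$. Conditionally on $Z_1$, or on $(Z_1,Z_2)$, the variables $\varepsilon$ and $\varepsilon_l$ have mean $O(h/N)$. By Rosenthal's inequality, their conditional moments of order $2t$ are $O((h/N)^t)$.

For (i), symmetry gives
$$\mathbb E\Big[\pi f\prod\pi f_l\Big]=\mathbb E\Big[f(Z_1)\,NP_1\prod\pi f_l\Big].$$
On $\{\varepsilon\ge-1/2\}$, we have $NP_1=H_1/(1+\varepsilon)$ and $\pi f_l=\bar\pi f_l+\varepsilon_l/(1+\varepsilon)$. On the complement, $NP_1\le16N\varepsilon^4$. Hence
$$NP_1\prod\pi f_l=H_1\Big(\prod\bar\pi f_l+\mathcal L\Big)+O\Big(h\varepsilon^2+h\sum\varepsilon_l^2+N\varepsilon^4\Big),$$
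where $\mathcal L$ is a linear form in $(\varepsilon,\varepsilon_1,\dots,\varepsilon_r)$ with bounded deterministic coefficients. Conditioning on $Z_1$ proves (i).

Next let $r\in\{1,2\}$, and let $T_r$ be the cubic Taylor polynomial of $(1+\varepsilon)^{-r}$. The same case distinction gives
$$|N^rP_1\cdots P_r-H_1\cdots H_rT_r(\varepsilon)|\le Ch^r\varepsilon^4+CN^r\varepsilon^{2r+4}.$$
Given $Z_1,\dots,Z_r$, the first three moments of $\varepsilon$ are $N^{-1}\sum_{i\le r}(H_i-1)$, $\chi/N+O(h^2/N^2)$ and $O(h^2/N^2)$. Therefore
$$\mathbb E[N^rP_1\cdots P_r\mid Z_{1:r}]=H_1\cdots H_r\Big(1+\frac{r(r+1)\chi}{2N}-\frac rN\sum_{i\le r}(H_i-1)\Big)+O\Big(\frac{h^{r+2}}{N^2}\Big).\tag{A.2}$$
The case $r=1$ gives (ii).

For (iii), the left side equals $N(N-1)\mathbb E[P_1P_2f(Z_1)(1-f(Z_2))]$. Put $\Gamma=\eta[H^2(f-u)]$. By (A.2) with $r=2$, the left side is
$$\Big(1-\frac1N\Big)\Big\{\Big(1-\frac\chi N\Big)u(1-u)-\frac{2(1-2u)\Gamma}N\Big\}+O\Big(\frac{h^4}{N^2}\Big)\eta(f)\eta(1-f).$$
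Since $\chi\ge0$ and $|\Gamma|\le h^3\eta(f)\eta(1-f)$, this proves (iii).

The first bound in (iv) is the Marcinkiewicz–Zygmund inequality, which also gives $\|\varepsilon\|_{4p}\le Ch/\sqrt N$. For the second, $(1+\varepsilon)\pi\tilde f=\operatorname{Lin}f$ implies
$$\pi\tilde f-\operatorname{Lin}f=-\varepsilon\operatorname{Lin}f+\varepsilon^2\pi\tilde f.$$
By Jensen's inequality and (i), $\mathbb E|\pi\tilde f|^{2p}\le Ch^2\eta|\tilde f|^{2p}$. Hölder's inequality completes the proof. ∎

*Proof of Proposition A.1.* Suppose first that $f$ is $\{0,1\}$-valued, and drop $m$ from the notation. For $j\ge k$, put
$$U_j=\pi_jf,\qquad G_j=U_j(1-U_j),\qquad\bar G_j=\mathbb E[G_j\mid\mathcal F_k],\qquad\Gamma_j=\eta_{j+1}[H_{j+1}^2(f-U_j)].$$
Since $f$ is inherited, $\bar\pi_{j+1}f=U_j$. Moreover, $\eta_{j+1}|f-U_j|$ and $\eta_{j+1}(f)\eta_{j+1}(1-f)$ are both at most $CG_j$. Parts (ii) and (iii) of Lemma A.2 give
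$$\begin{aligned}\mathbb E[U_{j+1}-U_j\mid\mathcal F_j]&=-\Gamma_j/N+O(w_{j+1}^3G_j/N^2),\\ \mathbb E[G_{j+1}\mid\mathcal F_j]&\le(1-1/N)G_j-2(1-2U_j)\Gamma_j/N+Cw_{j+1}^4G_j/N^2.\end{aligned}\tag{A.3}$$

*Step 1: $\Gamma_j$ is small on average.* Integrating over the new coordinate gives
$$\Gamma_j=\operatorname{Cov}_{\pi_j}(f,\psi)\,\pi_j\zeta,\qquad\psi=\frac{R_j(W_{j+1}^2\beta_{j+1}^2)}{\beta_j\inf\beta_j}\le bw_{j+1},\qquad\zeta=\frac{\inf\beta_j}{\beta_j}\le1.\tag{A.4}$$
The functions $\psi$ and $\zeta$ are deterministic and depend only on $x_j$. Let $\alpha(u)$ be either $1$ or $1-2u$. For $k\le l\le j$, put $\psi_l=F_{l:j}\psi$, $\zeta_l=F_{l:j}\zeta$ and
$$\Theta_l=\alpha(U_l)\operatorname{Cov}_{\pi_l}(f,\psi_l)\,\pi_l\zeta_l .$$
Then $\Theta_j=\alpha(U_j)\Gamma_j$ and $|\Theta_k|\le G_k\operatorname{osc}\psi_k\le Cw_{j+1}\rho^{j-k}G_k$.

To compare $\Theta_{l+1}$ with $\Theta_l$, shift $\psi_{l+1}$ by a constant so that $\|\psi_{l+1}\|_\infty\le Cw_{j+1}\rho^{j-l}$. With $\tilde f=f-U_l$ and $\pi=\pi_{l+1}$,
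$$\Theta_{l+1}=\{\pi(\tilde f\psi_{l+1})-\pi\tilde f\,\pi\psi_{l+1}\}\,\pi\zeta_{l+1}\,\pi(\alpha\circ f).$$
Replacing $\pi$ by $\bar\pi_{l+1}$ turns the right side into $\Theta_l$. So Lemma A.2(i) gives
$$|\mathbb E[\Theta_{l+1}\mid\mathcal F_l]-\Theta_l|\le Cw_{j+1}\rho^{j-l}w_{l+1}^2G_l/N.$$
Summing over $l$ and substituting in (A.3), we obtain
$$|\mathbb E[U_{j+1}-U_j\mid\mathcal F_k]|\le Ce_j,\qquad\bar G_{j+1}\le(1-1/N)\bar G_j+Ce_j,\tag{A.5}$$
where
$$e_j=\frac{w_{j+1}\rho^{j-k}}NG_k+\frac1{N^2}\sum_{l=k}^j\rho^{j-l}w_{j+1}^2w_{l+1}^2\bar G_l.$$

*Step 2: solving the recursion.* As $N\ge1/c_0$, we may assume $\rho/(1-1/N)\le\rho_1:=(1+\rho)/2$. Put $\kappa_j=\sum_{l=k}^j\rho_1^{j-l}w_{j+1}^2w_{l+1}^2$. Then
$$\sum_{j=k}^{J-1}\kappa_j\le C\sum_{l=k+1}^Jw_l^4\le C(J-k)v_k .\tag{A.6}$$
By (A.5), the quantities $G_j^*=\max_{k\le l\le j}(1-1/N)^{k-l}\bar G_l$ satisfy
$$G^*_{j+1}\le(1+C\kappa_j/N^2)G_j^*+Cw_{j+1}\rho_1^{j-k}G_k/N.$$
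Hence $G_j^*\le G_k(1+Cv_k/N)\exp\{C(j-k)v_k/N^2\}$. For $c_0$ small enough, this yields
$$\bar G_j\le CG_ke^{-(j-k)/(2N)}.\tag{A.7}$$

Part (ii) follows by taking $j=m$ and summing (A.7) over the indicators $f$ of the $N$ particles of generation $k$, for which the $G_k$ sum to at most $1$.

For (i), we combine (A.7), (A.6) and summation by parts:
$$\sum_je_j\le\frac{Cv_kG_k}N+\frac{CG_k}{N^2}\sum_j\kappa_je^{-(j-k)/(2N)}\le\frac{Cv_kG_k}N.$$
By (A.5), this proves (i) for indicators. For general $f$, apply it to $\mathbf 1\{f>t\}$ and integrate over $t$. ∎

Call an index $k$ *good* if $v_{k+1}\le c_0N$. For $j>k$, let $\vartheta_{j,k}$ be the probability that two independent draws from $\phi_j^N$ have different ancestors at time $k+1$. For good $k$,
$$\vartheta_{j,k}\le Ce^{-(j-k)/(2N)}.\tag{A.8}$$
Put $\lambda=e^{-1/(4pN)}$. The next lemma bounds the spread of an additive functional within one generation.

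**Lemma A.3.** *Let $K$ be a set of good indices smaller than $j$, and let $S=\sum_{k\in K}s_k$. If $\xi,\xi'$ are drawn independently from $\phi_j^N$, then*
$$\|S(\xi)-S(\xi')\|_p\le Cv_j^{1/2}\Big(\sum_{k\in K}\lambda^{j-k}a_k^2\Big)^{1/2}.$$

*Proof.* Split $K$ into the blocks $K^i=\{k\in K:iN<j-k\le(i+1)N\}$, $i\ge0$. Fix a non-empty block. Let $S^i$ be the corresponding sum, $k_0=\min K^i$ and $\sigma^2=\sum_{k\in K^i}a_k^2$. For $k_0\le l\le j$, define the path functions
$$M_l=F_{l:j|j}S^i-F_{k_0:j|j}S^i .$$
They satisfy $F_{l|j}M_{l+1}=M_l$. By (A1′),
$$|M_{l+1}-M_l|\le d_l:=C\sum_{k\in K^i,\,k\ge l}\rho^{k-l}a_k,\qquad\sum_{l\ge k_0}d_l^2\le C\sigma^2,\qquad\operatorname{osc}(S^i-M_j)\le C\sigma.$$
Lemma A.2(i) and Hoeffding's lemma give, for real $t$,
$$\begin{aligned}\mathbb E[\pi_{l+1|j}e^{tM_{l+1}}\mid\mathcal F_l]&\le\pi_{l|j}(e^{tM_l})\big(e^{t^2d_l^2/2}+Cw_{l+1}^2e^{|t|d_l}/N\big)\\&\le\pi_{l|j}(e^{tM_l})\,e^{t^2d_l^2/2}(1+Cw_{l+1}^2/N).\end{aligned}$$
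Since $\sum_{l=k_0+1}^jw_l^2\le(i+1)Nv_j$, iteration gives
$$\mathbb Ee^{tM_j(\xi)}\le\exp\{Ct^2\sigma^2+C(i+1)v_j\}.$$
Taking $t=\pm\sqrt{(i+1)v_j}/\sigma$, we get $\|S^i(\xi)-S^i(\xi')\|_{2p}\le C\sigma\sqrt{(i+1)v_j}$.

By (A.8) with $k=\max K^i$, this difference is non-zero with probability at most $Ce^{-i/2}$. By Hölder's inequality, its $\mathsf L^p$ norm is at most $C\sigma\sqrt{(i+1)v_j}\,e^{-i/(4p)}$. Summing over $i$ and applying the Cauchy–Schwarz inequality proves the lemma. ∎

*Proof of Theorem 3.1(i) and (ii).* If $k$ is not good, the error of the $k$th term is at most $2a_k\le Cv_ka_k/N$. We may therefore assume that $s_k=0$ for such $k$.

For good $k$, write $m=m(k)$ and $T_{j,k}=\mathbb E[\phi_m^Ns_k\mid\mathcal F_j]$. Then
$$\phi_m^Ns_k-\phi_ms_k=\sum_{j=k+2}^m(T_{j,k}-T_{j-1,k})+(T_{k+1,k}-\pi_{k+1|m}s_k)+\sum_{j=0}^{k+1}(\pi_{j|m}-\bar\pi_{j|m})F_{j:k+1|m}s_k.\tag{A.9}$$

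*Step 1: the last two parts.* The middle part is at most $Cv_ka_k/N$ in absolute value, by Proposition A.1(i).

In the last part, $\operatorname{osc}(F_{j:k+1|m}s_k)\le C\rho^{k-j}a_k$. By Lemma A.2, the $j$th summand has conditional mean $O(w_j^2\rho^{k-j}a_k/N)$ given $\mathcal F_{j-1}$, and $\mathsf L^p$ norm $O(w_j^3\rho^{k-j}a_k/\sqrt N)$. The conditional means add up to $O(v_ka_k/N)$. The first part of (A.9) is centered, so this proves (ii) for $\gamma_n^{N,\Delta}$.

The centered summands of the last part, summed over $k$, are martingale differences in $j$. Their sum has $\mathsf L^p$ norm at most
$$C\Big(\frac1N\sum_jw_j^6\sum_{k\ge j-1}\rho^{k-j}a_k^2\Big)^{1/2}\le C\Big(\frac1N\sum_k\Lambda_k^2a_k^2\Big)^{1/2}.\tag{A.10}$$

*Step 2: the first part.* Let $K_j$ be the set of good $k$ with $k+2\le j\le m(k)$, and put
$$S_j=\sum_{k\in K_j}s_k,\qquad A_j^2=\sum_{k\in K_j}\lambda^{j-k}a_k^2,\qquad D_j=\sum_{k\in K_j}(T_{j,k}-T_{j-1,k}).$$
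We claim that
$$\|D_j\|_p\le Cv_j^{3/2}A_j/\sqrt N.\tag{A.11}$$
The variable $D_j$ is obtained from $\sum_{k\in K_j}(T_{j,k}-\bar\pi_{j|m(k)}s_k)$ by subtracting its conditional mean given $\mathcal F_{j-1}$. It therefore suffices to bound this sum. With $\operatorname{Lin}_{j|m}$ denoting the linear term for the weight $H_{j|m}$, we split each summand as
$$(T_{j,k}-\pi_{j|m}s_k)+\{(\pi_{j|m}-\bar\pi_{j|m})s_k-\operatorname{Lin}_{j|m}s_k\}+\operatorname{Lin}_{j|m}s_k .$$

Consider the first piece. If $v_j\le c_0N$, Proposition A.1(i) bounds its norm by $Cv_ja_k\vartheta_{j,k}^{1/p}/N$. Now suppose $v_j>c_0N$. The piece vanishes unless generation $j$ has two different ancestors at time $k+1$, an event of probability at most $N\vartheta_{j-1,k}$. Its norm is then at most
$$2a_k\sqrt N\,\vartheta_{j-1,k}^{1/p}\le Cv_j^{3/2}a_k\vartheta_{j-1,k}^{1/p}/N.$$
By Lemma A.2(iv), the second piece has norm at most $Cw_j^3a_k\vartheta_{j-1,k}^{1/(2p)}/N$. By (A.8) and the Cauchy–Schwarz inequality, these two pieces contribute at most
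$$\frac{Cv_j^{3/2}}N\sum_{k\in K_j}\lambda^{j-k}a_k\le\frac{Cv_j^{3/2}A_j}{\sqrt N}.$$

The third pieces add up to an average of $N$ conditionally i.i.d. centered copies of
$$\sum_{k\in K_j}H_{j|m(k)}(s_k-\bar\pi_{j|m(k)}s_k).$$
Replace $m(k)$ by $n$ in this sum. This affects the $k$th summand only if $m(k)=k+\Delta<n$. By (A.1) and (A.8), the change in that summand has norm at most $Cw_j\rho^{k+\Delta-j}\lambda^{j-k}a_k$, so the total change is at most $Cw_jA_j$. The resulting function is $H_{j|n}(S_j-\bar\pi_{j|n}S_j)$. Its norm is at most $Cw_jv_j^{1/2}A_j$, by Lemma A.3 at time $j-1$. The Marcinkiewicz–Zygmund inequality now gives (A.11).

By Burkholder's inequality,
$$\Big\|\sum_jD_j\Big\|_p^2\le\frac CN\sum_ka_k^2\sum_{j=k}^{m(k)}\lambda^{j-k}v_j^3\le\frac{C\Delta_*}N\sum_k\Lambda_k^2a_k^2.\tag{A.12}$$
The last step holds because the inner sum is at most both $(\Delta+1)\Lambda_k^2$ and $CN\Lambda_k^2$. This proves (i) for $\gamma_n^{N,\Delta}$.

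*Step 3: resampling.* The difference $\widehat\gamma_n^{N,\Delta}-\gamma_n^{N,\Delta}$ is the sum over $m$ of the martingale differences
$$(\widehat\phi_m^N-\phi_m^N)\sum_{k:\,m(k)=m}s_k.$$
In particular it is centered. For $m<n$, at most one index $k$ is involved, and the norm is at most $Ca_k/\sqrt N$. For $m=n$, Lemma A.3 bounds the squared norm by $CN^{-1}v_n\sum_{k\ge n-\Delta}\lambda^{n-k}a_k^2$. Both contributions are dominated by the right side of (A.12). ∎

### A.2. Proof of Proposition 3.3

By (3.1) and the Cauchy–Schwarz inequality, $\sum_k\mathbb E(\Lambda_ka_k)^p\le Cn$. Hölder's inequality then gives
$$\Big\|\sum_k\Lambda_ka_k\Big\|_p\le Cn,\qquad\Big\|\Big(\sum_k\Lambda_k^2a_k^2\Big)^{1/2}\Big\|_p\le C\sqrt n.$$
Apply Theorem 3.1 conditionally on the observations and integrate. ∎

### A.3. Proof of Theorem 3.2

From now on, constants may depend on $\sigma_\pm$, $\bar w$ and $p$. Let $V_j$ list the last two coordinates of the $N$ paths in generation $j$ (their only coordinate if $j=0$). The sequence $(V_j)$ is a Markov chain. Let $\ell\asymp\log(N+1)$ be a positive integer with $\rho^\ell\le1/N$.

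**Lemma A.4.** *The laws of $V_{i+r}$ given any two values of $V_i$ are within $Ce^{-cr/\ell}$ of each other in total variation.*

*Proof.* It suffices to show that, for $j=i+\ell$, the two laws of $V_{j+2}$ overlap by at least $c$. Run two independent copies up to time $j$. Let $\varphi$ and $\varphi'$ be their weighted empirical laws of $x_j$, and let $\varphi_*$ be the exact filter at time $j$.

*Step 1: a relative error bound.* Let $f\ge0$ be a bounded function on $\mathsf X$. By (A1), $\sup F_{j-1|j}f\le b^2\varphi_*f$. Moreover,
$$\varphi f-\varphi_*f=O(\rho^\ell\|f\|_\infty)+\sum_{l=i+1}^j(\pi_{l|j}-\bar\pi_{l|j})F_{l:j|j}f.$$
By Lemma A.2(iv), the terms with $l<j$ have $\mathsf L^2$ norm $O(\rho^{j-l}\varphi_*f/\sqrt N)$. For $l=j$, the linear part has variance at most $C\|f\|_\infty\varphi_*f/N$, and the remainder has norm $O(\|f\|_\infty/N)$. Thus
$$\mathbb E(\varphi f-\varphi_*f)^2\le C\big(\|f\|_\infty\varphi_*f/N+\|f\|_\infty^2/N^2\big).$$
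We now use $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$ if $\varphi_*f\ge\|f\|_\infty/N$, and $(\sqrt x-\sqrt y)^2\le|x-y|$ otherwise. This gives
$$\mathbb E\big(\sqrt{\varphi f}-\sqrt{\varphi_*f}\big)^2\le C\|f\|_\infty/N.\tag{A.13}$$

*Step 2: a product representation of resampling.* Write $g=g(\cdot,y_{j+1})$ and $W=W_{j+1}$. Rescale both so that $\mu g=1$; then $W\le\sigma_+\bar w$. For each particle of generation $j+1$, let $o$ be its number of children. Record $z=(x',o)$, where $x'$ is its position, if $o\ge1$, and record $z=0$ otherwise. The law of $V_{j+2}$ given the past and these records depends only on the records.

When the total weight $\Omega$ is positive, draw a Gamma variable $\tau$ with shape $N$ and rate $\Omega$. Multiplying the Gamma and multinomial densities shows that, given $\varphi$, the law of $(\tau,z_1,\dots,z_N)$ on $\{\Omega>0\}$ is
$$\frac Nt\,dt\;\mathbf 1\Big\{\sum_lo_l=N\Big\}\,\mathcal K_t^{\otimes N}(dz).\tag{A.14}$$
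Here $\mathcal K_t$ is the law of $z$ when $(x,x')\sim\varphi\otimes R_j$ and $o$ is Poisson with mean $tW(x,x')$. With respect to $\delta_0+\sum_{o\ge1}g\mu\otimes\delta_o$, it has density $\varphi f_{t,z}$, where
$$f_{t,0}=R_j(e^{-tW}),\qquad f_{t,(x',o)}(x)=t\,q(x,x')\,e^{-tW(x,x')}\frac{(tW(x,x'))^{o-1}}{o!}.$$
Define $\mathcal K_t'$ and $\mathcal K_t^*$ in the same way from $\varphi'$ and $\varphi_*$.

Let $t_*=1/\varphi_*L_j1$ and $I=[t_*,t_*(1+N^{-1/2})]$. For $t\in I$, we have $f_{t,z}\le C^{o+1}/o!$, and $f_{t,z}\ge c$ when $o\le1$. The mean of $o$ under $\mathcal K_t^*$ is $t/t_*=1+O(N^{-1/2})$.

*Step 3: the overlap.* Fix $t\in I$. By (A.13) and Markov's inequality, with probability at least $1/2$, both $\mathcal K_t$ and $\mathcal K_t'$ are within squared Hellinger distance $C/N$ of $\mathcal K_t^*$. On this event, the measure $\sqrt{\mathcal K_t\mathcal K_t'}$ has mass at least $1-C/N$. Under its normalization, $o$ has mean $1+O(N^{-1/2})$, by the Cauchy–Schwarz inequality. It also has a bounded third moment, and atoms at $0$ and $1$ of size at least $c$.

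We apply the lattice local limit theorem [14, Chapter VII]. For a sum $\Sigma$ of $N$ i.i.d. such variables, with variance $\sigma^2$ each, $\sigma\sqrt N\,\mathbb P(\Sigma=x)$ differs from the standard normal density at $(x-\mathbb E\Sigma)/(\sigma\sqrt N)$ by $O(N^{-1/2})$. The error is uniform over these laws, since the two atoms bound the modulus of the characteristic function by $e^{-c\theta^2}$ on $[-\pi,\pi]$. For large $N$, we obtain
$$\big(\sqrt{\mathcal K_t\mathcal K_t'}\big)^{\otimes N}\Big(\sum o_l=N\Big)\ge c/\sqrt N.$$
For bounded $N$, the same bound follows by considering the event that all $o_l$ equal $1$.

Integrating over $t\in I$ against $N\,dt/t$ shows that the Hellinger affinity $\mathcal A$ of the two measures (A.14) satisfies $\mathbb E\mathcal A\ge c$. Their overlap is at least $\mathcal A^2/2$, and the lemma follows. ∎

*Proof of Theorem 3.2.* Suppose first that $N\ge\bar w^4/c_0$, so that all indices are good. In the proof of Theorem 3.1, the martingale terms already satisfy the required bound. What remains is the middle part of (A.9), together with the conditional means of the last part. Up to a constant, these add up to $\sum_jB_j(V_j)$, for functions $B_j$ with
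$$\|B_j\|_\infty\le\frac CN\sum_{k\ge j-1}\rho^{k-j}a_k.$$
By Lemma A.4, the Doob martingale increment of this sum at time $l$ is at most $C\sum_{j\ge l}e^{-c(j-l)/\ell}\|B_j\|_\infty$. Burkholder's inequality and Young's convolution inequality give
$$\Big\|\sum_j\{B_j(V_j)-\mathbb EB_j(V_j)\}\Big\|_p\le\frac{C\ell}N\Big(\sum_ka_k^2\Big)^{1/2}\le C\Big(\frac1N\sum_ka_k^2\Big)^{1/2}.\tag{A.15}$$

Now let $N<\bar w^4/c_0$, and consider the Doob increment at time $l$ of the $k$th term of $\widetilde\gamma$. For $l\le k+1$, it is at most $Ca_ke^{-c(k-l)}$, by Lemma A.4. For $l\ge k+2$, it vanishes if generation $l-1$ has a single ancestor at time $k+1$. At each step, all particles select the same parent with conditional probability at least $N^{1-N}\ge c$. In both cases, then, the increment has norm at most $Ca_ke^{-c|k-l|}$. Burkholder's and Young's inequalities again give the result. ∎

### A.4. Proof of Theorem 4.1

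Constants may now also depend on $\kappa$. We take $\Delta_0$ large enough that all indices are good. By Lemma A.3, every partial sum of the $s_k$ has spread $O(\sqrt N)$ in $\mathsf L^4$, in every generation in which it is defined. Put
$$\Xi_j=\sum_{k\in K_j}(\pi_{j|m(k)}-\bar\pi_{j|m(k)})s_k,\qquad d_j=\mathbb E[\Xi_j\mid\mathcal F_{j-1}],\qquad\Xi_j^0=\operatorname{Lin}_{j|n}S_j.$$
Summed over $k$, the first two parts of (A.9) equal $\sum_j\Xi_j$. By (A.10), the argument for (A.15), and Step 3 of the proof of Theorem 3.1, the rest of $\widetilde\gamma$ has standard deviation $O(\sqrt{n/N})$. We will prove:

(a) $\|\Xi_j-\Xi_j^0\|_2\le C/\sqrt N$ and $\|d_j\|_2\le C\ell/N$;

(b) $\operatorname{Var}\sum_jd_j\le Cn\Delta_*\ell^4/N^2$;

(c) $\sum_j\mathbb E(\Xi_j^0)^2\ge cn\Delta_*/N$.

Both $\Xi_j^0$ and $\Xi_j-\Xi_j^0-d_j$ are martingale differences. So (a)–(c) show that the standard deviation of $\widetilde\gamma$ is at least
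$$\sqrt{n\Delta_*/N}\,\big(c-C\Delta_*^{-1/2}-C\ell^2N^{-1/2}\big),$$
which proves the theorem for large $\Delta_0$.

*Proof of (a).* First replace $m(k)$ by $n$ in $\Xi_j$. By (A.1), the terms with $m(k)-j>\ell$ change by $O(1/N)$ in total. At most $\ell+1$ other terms change. By Lemma A.2 and (A.1), each such change has conditional mean $O(1/N)$ and norm $O(\rho^{m(k)-j}/\sqrt N+1/N)$. It therefore suffices to treat $(\pi_{j|n}-\bar\pi_{j|n})S_j$. The first claim now follows from Lemma A.2(iv).

For the second, Lemma A.2(ii) and the identity (A.4), with $m=n$ and time $j-1$, reduce the problem to
$$\|\operatorname{Cov}_{\pi_{j-1|n}}(S_j,\psi)\|_2\le C\ell.$$
The last $\ell$ terms of $S_j$ contribute $O(\ell)$. The sum $S'$ of the other terms, if there are any, is determined at time $i=j-1-\ell$. For $i\le l\le j-1$, put $\Theta_l=\operatorname{Cov}_{\pi_{l|n}}(S',\psi_l)$, with $\psi_l=F_{l:j-1|n}\psi$. Then $\|\Theta_i\|_2\le C\rho^\ell\sqrt N\le C$.

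Shift $\psi_{l+1}$ so that $\|\psi_{l+1}\|_\infty\le C\rho^{j-l}$, and put $f=S'-\pi_{l|n}S'$. With $\pi=\pi_{l+1|n}$ and $\bar\pi=\bar\pi_{l+1|n}$,
$$\Theta_{l+1}-\Theta_l=(\pi-\bar\pi)(f\psi_{l+1})-(\pi-\bar\pi)f\cdot\pi\psi_{l+1}.$$
By Lemma A.2(iv), this has norm $O(\rho^{j-l})$. Summing over $l$ proves (a).

*Proof of (b).* Let $i<j$ and $r=\lfloor(j-i)/2\rfloor$. By Lemma A.2(i), the $k$th term of $d_j$ is $O(1/N)$, and its $\mathsf L^2$ norm is $O(\vartheta_{j-1,k}^{1/2}/N)$.

The terms with $k<j-r$ thus have total norm $O(e^{-r/(4N)})$, and there are none if $r\ge\Delta$. The other terms have a sum of size $O(r/N)$, which depends only on $V_{j-r}$ and the later steps. By (a) and Lemma A.4,
$$|\operatorname{Cov}(d_i,d_j)|\le\frac{C\ell}N\Big(e^{-r/(4N)}\mathbf 1\{r<\Delta\}+\frac rNe^{-cr/\ell}\Big).$$
If $C'$ is large, the sum of these bounds over $j>i+C'\Delta_*\ell^2$ is $O(\ell/N^2)$. For the remaining $j\ge i$, use $|\operatorname{Cov}(d_i,d_j)|\le C\ell^2/N^2$. This proves (b).

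*Proof of (c).* Put $J=j-1$. Given the parent, $H_{j|n}$ has mean at least $1/b$. Hence
$$\mathbb E(\Xi_j^0)^2\ge(b^2N)^{-1}\,\mathbb E\operatorname{Var}_{\phi_J^N}(S_j).$$
Let $M_l=F_{l:J|J}S_j$ and $u_l=\mathbb E\operatorname{Var}_{\pi_{l|J}}(M_l)$. The increments $M_{l+1}-M_l$ are bounded. Their conditional variance under $F_{l|J}$ is a function $\sigma_l^2$ of $x_l$ alone.

With $f=M_{l+1}-\pi_{l|J}M_l$, we have
$$\bar\pi_{l+1|J}f=0,\qquad\mathbb E\bar\pi_{l+1|J}f^2=u_l+\mathbb E\pi_{l|J}\sigma_l^2,\qquad\mathbb E\eta_{l+1}f^2\le C(u_l+1),\qquad\mathbb E\eta_{l+1}f^4\le CN^2.$$
Apply Lemma A.2(i) to $f^2$ and Lemma A.2(iv) to $f$. This gives
$$u_{l+1}=\mathbb E\big[\pi_{l+1|J}f^2-(\pi_{l+1|J}f)^2\big]\ge(1-C/N)u_l+\mathbb E\pi_{l|J}\sigma_l^2-C/N.$$
Telescoping as in the last part of (A.9) shows that $\mathbb E\pi_{l|J}\sigma_l^2=\phi_J\sigma_l^2+O(1/N)$. Iterating over the last $t_j=|K_j|\wedge N$ steps, we get
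$$u_J\ge c\sum_{l=J-t_j}^{J-1}\phi_J\sigma_l^2-C=c\operatorname{Var}_{\phi_J}(M_J-M_{J-t_j})-C.$$
The function $M_J-M_{J-t_j}$ differs from $\sum_{k=J-t_j}^{J-1}s_k$ by a function of bounded oscillation. The hypothesis of the theorem therefore gives $u_J\ge ct_j-C$. Since $\sum_jt_j\ge cn\Delta_*$, (c) holds when $\Delta_0$ is large. ∎
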